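# One column and one row: a short proof that rank reduces to approximate linear equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bafna and Vyas proved that computing the rank of a real matrix reduces, in nearly linear time, to distinguishing nonsingular linear systems from systems in which every vector has relative residual above $1-1/\mathrm{poly}(n)$. We prove their theorem at full strength from two elementary lemmas. Their proof first creates a small gap and then amplifies it spectrally. We obtain the full gap in one step, by appending one column and one row. The same proof covers all $\ell_p$ norms and the word RAM.

## 1. The theorem and previous work

Write $\mathbf 1$ for the all-ones vector, $\operatorname{col}X$ for the column space of $X$, and $\operatorname{nnz}X$ for its number of nonzero entries. Matrices are given as lists of nonzero entries. As in [BV21], we assume $\operatorname{nnz}A\ge\max(m,n)$ for an input $A\in\mathbb R^{m\times n}$. "With high probability" means with probability at least $1-S^{-\log S}$, where $S$ is the input size. The model is the real RAM unless stated otherwise.

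The *$\varepsilon$-approximate linear decision problem* asks, given $(B,b)$, to distinguish two cases:

- YES: $Bx=b$ for some $x$.
- NO: $\|Bx-b\|_2>\varepsilon\|b\|_2$ for every $x$.

**Theorem A** (Bafna and Vyas [BV21, Theorem 3.1]). *For every constant $c>0$ there is a randomized Turing reduction from computing the rank of $A\in\mathbb R^{m\times n}$ to the $(1-1/n^c)$-approximate linear decision problem. It runs in time $\tilde O(\operatorname{nnz}A)$, makes $\operatorname{polylog}(mn)$ queries, and works with high probability. Each query is $(B,\mathbf 1)$, where $B$ is square of order $O(\max(m,n))$ and has $\tilde O(\operatorname{nnz}A)$ nonzero entries. In the YES case $B$ has full rank.*

### The known proof

The only earlier proof I know is the original one. It has three stages.

1. Rank is reduced to nonsingularity by binary search and padding with sparse random vectors, following Wiedemann [Wie86] ([BV21, Lemmas 3.3–3.5]).
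2. A Gaussian right-hand side creates an inverse-polynomial gap. The rows are then rescaled to make the right-hand side $\mathbf 1$, and Gaussian tail and small-ball estimates control the loss (Lemmas 2.4, 2.6 and 3.6).
3. The gap is amplified to $1-n^{-c}$ by multiplying by a circulant matrix. The analysis uses the spectral gap of the cycle (Lemmas 2.5 and 3.7).

Other norms and the word RAM are treated there in two further sections. The recent reductions from exact to approximate solving in [CMS26] concern a different notion, coordinate agreement over finite fields.

### What is new

We replace stages 2 and 3 by a single bordered matrix, whose analysis is the quotient of two inequalities (Lemma 2). One short fact about random vectors (Lemma 3) then justifies both the border and the padding of stage 1. The proof uses no Gaussians, row rescaling, eigenvalues or intermediate gap problem, and it relies on no cited result.

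It gives the following sharper statement.

**Theorem 1.** *Let $A\in\mathbb R^{m\times n}$, $N=m+n$ and $0<\delta<1$. Let $L\ge1$ and $1\le r\le\min(m,n)$ be integers. In time $O(\operatorname{nnz}A+LN\log N)$ one can sample a square matrix $B$, of order at most $N$ and with at most $\operatorname{nnz}A+O(LN\log N)$ nonzero entries, such that the following holds with probability at least $1-2N\cdot2^{-L}$.*

*(a) If $\operatorname{rank}A\ge r$, then $B$ is nonsingular.*

*(b) If $\operatorname{rank}A<r$, then $\|Bx-\mathbf 1\|_p>(1-\delta)\|\mathbf 1\|_p$ for all $x$ and all $p\in[1,\infty]$.*

**Credit.** The binary search and the sparse padding come from [Wie86, BV21], and only their analysis is shortened here. Detecting singularity by a random vector far from the column space, and rescaling a weak solution into an accurate one, are ideas from [BV21]. Turning a right-hand side into a column is standard homogenization. Kyng and Zhang [KZ17] append a column that makes all row sums zero, for a different purpose.

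## 2. Two lemmas

For a subspace $V$, let $\operatorname{dist}(z,V)=\min_{y\in V}\|z-y\|_1$. As a function of $z$, this is a seminorm.

### The border

Given $M\in\mathbb R^{s\times k}$ and $v\in\mathbb R^s$, append $v$ to $M$ as a column. Then append the row that makes the column sums equal to $0,\dots,0,1$:

$$
B(M,v)=\begin{pmatrix}M&v\\-\mathbf 1^{T}M&1-\mathbf 1^{T}v\end{pmatrix}.
$$

Adding all the other rows to the last one turns it into $(0,\dots,0,1)$. So for square $M$,

$$
\det B(M,v)=\det M. \tag{1}
$$

For $x$ to beat the zero vector, the entries of $Bx$ must have a noticeably positive sum. Only the last column contributes to that sum, so $x$ must use it. The columns of $M$ must then nearly cancel $v$. The next lemma makes this precise.

**Lemma 2.** *Let $B=B(M,v)$ and $0<\delta<1$. Suppose that $x=(x',\xi)\in\mathbb R^k\times\mathbb R$ satisfies $\|Bx-\mathbf 1\|_p\le(1-\delta)\|\mathbf 1\|_p$ for some $p\in[1,\infty]$. Then $\xi>0$ and*

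$$
\operatorname{dist}(v,\operatorname{col}M)\le\|v+Mx'/\xi\|_1<2/\delta .
$$

*Proof.* Let $d=s+1$. The power mean inequality says that $\|y\|_1/d\le\|y\|_p/\|\mathbf 1\|_p$ for $y\in\mathbb R^d$. Hence $\|Bx-\mathbf 1\|_1\le(1-\delta)d$. It follows that

$$
\xi=\mathbf 1^TBx\ge\delta d
\qquad\text{and}\qquad
\|Mx'+\xi v\|_1\le\|Bx\|_1<2d .
$$

Divide the second inequality by the first. ∎

### Random vectors avoid subspaces

Fix an integer $L\ge1$. For $1\le j\le a$, define a distribution $D(a,j)$ on $\mathbb Z^a$ as follows. Pick $\lceil La/j\rceil$ positions independently and uniformly from $\{1,\dots,a\}$. Give each position that was picked an independent uniform value in $\{1,\dots,2^L\}$, and set the other entries to $0$.

**Lemma 3.** *Let $V\subseteq\mathbb R^a$ be a subspace of codimension at least $j\ge1$, and let $z\sim D(a,j)$. Then $\operatorname{dist}(z,V)\ge\frac12$, and in particular $z\notin V$, except with probability at most $2\cdot2^{-L}$.*

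*Proof.* Call a position $i$ *good* if the unit vector $e_i$ satisfies $\operatorname{dist}(e_i,V)\ge1$.

There are at least $j$ good positions. Otherwise some $u\ne0$ is orthogonal to $V$ and vanishes at all good positions. Scale $u$ so that $u_i=\|u\|_\infty=1$ for some $i$. Then $\|e_i-y\|_1\ge u^T(e_i-y)=1$ for all $y\in V$. So $i$ is good although $u_i\neq0$, a contradiction.

Hence the probability that no good position is picked is at most $(1-j/a)^{La/j}\le2^{-L}$.

Suppose a good position $i$ is picked, and fix all the other entries of $z$. Two different values of $z_i$ give vectors that differ by a nonzero integer multiple of $e_i$, which has distance at least $1$ from $V$. By the triangle inequality, at most one of the $2^L$ values of $z_i$ gives $\operatorname{dist}(z,V)<\frac12$. ∎

## 3. The reduction

**Proof of Theorem 1.** Put $s=m+n-r$. Build $B$ in three steps, drawing all vectors independently.

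1. For $j=m-r,\dots,2,1$, append to $A$ a column drawn from $D(m,j)$. This gives an $m\times s$ matrix $C$.
2. For $j=n-r,\dots,2,1$, append to $C$ a row drawn from $D(s,j)$. This gives an $s\times s$ matrix $M$.
3. Draw $z\sim D(s,1)$ and output $B=B(M,\,4z/\delta)$.

Step 1 is empty if $r=m$, and step 2 is empty if $r=n$.

*Size and time.* The order of $B$ is $s+1\le N$. Each value of $j$ is used at most three times, and each use picks at most $2LN/j$ positions. The total is $O(LN\log N)$. The last row has at most $N$ entries and is computed in one pass over the others.

*Probability.* Fewer than $N$ vectors are drawn. We apply Lemma 3 at most once to each, conditionally on the earlier ones. All these applications succeed with probability at least $1-2N\cdot2^{-L}$. Assume that they do.

*(a)* Let $\operatorname{rank}A\ge r$. We claim that just before the column with index $j$ is appended, the column space has codimension at most $j$ in $\mathbb R^m$. This holds at the start, when $j=m-r$. If the codimension is exactly $j$, then by Lemma 3 the new column lowers it. So in every case it is at most $j-1$ afterwards. Thus $C$ has rank $m$.

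The row space of $C$ therefore has codimension $s-m=n-r$ in $\mathbb R^s$. The same argument, applied to step 2, shows that $M$ has rank $s$. By (1), $B$ is nonsingular.

*(b)* Let $\operatorname{rank}A<r$. Each appended row or column raises the rank by at most one, so

$$
\operatorname{rank}M<r+(m-r)+(n-r)=s .
$$

Lemma 3 with $j=1$ gives $\operatorname{dist}(4z/\delta,\operatorname{col}M)\ge2/\delta$. By Lemma 2, there are no $x$ and $p$ with $\|Bx-\mathbf 1\|_p\le(1-\delta)\|\mathbf 1\|_p$. ∎

**Proof of Theorem A.** Take $\delta=N^{-\lceil c\rceil}$. Find $\operatorname{rank}A$ by binary search. To test whether $\operatorname{rank}A\ge r$, sample a fresh $B$ from Theorem 1 and query $(B,\mathbf 1)$.

In case (a) the query is a YES instance of full rank. In case (b), taking $p=2$, it is a NO instance. This holds whether the gap $1-1/n^c$ is measured with the original $n$ or with the order of $B$, since both are at most $N$.

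There are at most $\lceil\log_2(\min(m,n)+1)\rceil\le N$ queries. So the failure probability is at most $2N^2\cdot2^{-L}$, which is below $S^{-\log S}$ for a suitable $L=O(\log^2N)$. Each query then has at most $\operatorname{nnz}A+O(N\log^3N)$ nonzero entries, and the total time is $\tilde O(\operatorname{nnz}A)$. ∎

## 4. Consequences

The proof of Theorem A is complete. Several further results of [BV21] follow from the same construction.

**Hardness of search in every $\ell_p$ norm** (compare [BV21, Corollaries 4.2, 4.4 and 5.2]). Fix $p\in[1,\infty]$. Suppose that a solver, given any nonsingular $B$ of order $d$, finds $x$ with $\|Bx-\mathbf 1\|_p\le(1-d^{-c})\|\mathbf 1\|_p$.

To answer a query, run the solver up to its time bound. Say YES exactly when it returns an $x$ with $\|Bx-\mathbf 1\|_1\le(1-\delta)d$. If the solver is randomized, try $O(\log^2N)$ times. In case (a) the test passes, by the power mean inequality. In case (b) it cannot pass.

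So if rank requires time $\tilde\Omega(n^\omega)$, where $\omega$ is the matrix multiplication exponent, then so does this search problem. Likewise, an $\tilde\Omega(n^2)$ bound for rank transfers when both problems are restricted to matrices with $\tilde O(n)$ nonzero entries.

**The word RAM** (compare [BV21, Lemma 6.4]). For $\delta=N^{-\lceil c\rceil}$ the factor $4/\delta$ is an integer, so $B$ is an integer matrix whenever $A$ is. A suitable $L=O(\log N)$ makes the binary search correct with probability at least $2/3$. If the entries of $A$ have $O(\log N)$ bits, those of $B$ then have $O((c+1)\log N)$ bits. The majority answer of $O(\log^2N)$ independent runs is correct with high probability.

Fair coins suffice for the sampling. Pick positions from $\{1,\dots,a'\}$, where $a'$ is the power of two with $a\le a'<2a$. Make twice as many picks and ignore those above $a$. Each pick is good with probability at least $j/(2a)$, so the bound in Lemma 3 is unchanged.

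**Amplification for search** (compare [BV21, Lemma 3.7 and Corollary 4.3]). Lemma 2 also turns a weak solver into an accurate one, for any right-hand side.

**Corollary 4.** *Let $Mx=b$ be satisfiable, with $M\in\mathbb R^{s\times k}$ and $b\ne0$. Let $\varepsilon,\delta\in(0,1)$ and $p\in[1,\infty]$. In deterministic linear time one can build a satisfiable system $Bx=\mathbf 1$ with one more row and one more column. Any solution of it with relative $\ell_p$ residual at most $1-\delta$ yields, in linear time, a vector $\hat x$ with $\|M\hat x-b\|_p\le\varepsilon\|b\|_p$.*

*Proof.* Put $d=s+1$, $t=3/(\delta\varepsilon\|b\|_\infty)$ and $B=B(M,\ \mathbf 1/d-tb)$.

If $Mx^*=b$, then $B$ maps $(dtx^*,d)$ to a vector whose first $s$ entries equal $1$ and whose entries sum to $d$. This vector is $\mathbf 1$, so the new system is satisfiable.

Now let $(x',\xi)$ have relative residual at most $1-\delta$. Lemma 2 and the triangle inequality give

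$$
\|Mx'/\xi-tb\|_1<2/\delta+s/d<3/\delta .
$$

Hence $\hat x=x'/(t\xi)$ satisfies $\|M\hat x-b\|_p\le\|M\hat x-b\|_1<\varepsilon\|b\|_\infty\le\varepsilon\|b\|_p$. ∎
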